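\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mf}{\mathfrak m}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Rational self-maps of hypersurfaces]
{Degrees of rational self-maps of hypersurfaces:\\ a proof without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Stapleton proved that every rational self-map of a very general
complex hypersurface of dimension $n\ge3$ and degree
$d\ge p\lceil (n+3)/(p+1)\rceil$ has degree $0$ or $1$ modulo the prime $p$.
We give a short, self-contained proof. It uses a single specialization, and
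no resolution of singularities, blow-ups or intersection theory. It also
gives the result in the larger range $d\ge p(n+3)/(p+1)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{main}
Let $p$ be a prime, and let $X\subset\PP^{n+1}_\CC$ be a very general
hypersurface of dimension $n\ge3$ and degree
\[
d\ \ge\ \frac{p\,(n+3)}{p+1}.
\]
Then every dominant rational map $\phi\colon X\dashrightarrow X$ satisfies
$\deg\phi\equiv0$ or $1\pmod p$.
\end{theorem}

``Very general'' means here that $X$ is defined by a form whose coefficients
are algebraically independent over $\QQ$.

\subsection*{Previous work}
Chen and Stapleton \cite[Theorem A]{CS21} proved Theorem~\ref{main} for
$d\ge p\lceil (n+3)/(p+1)\rceil$, building on Koll\'ar's proof of
non-ruledness by reduction modulo $p$ \cite{Ko95}. They specialize three
times: to the union of a hypersurface with some hyperplanes, then to a cyclic
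cover, then to characteristic $p$. Their main technical result
\cite[Theorem C]{CS21} controls the singularities of the cyclic cover in mixed
characteristic after arbitrarily ramified base change. It is proved by an
alternating sequence of weighted blow-ups. The argument also uses toric
resolutions, Koll\'ar's resolution in characteristic $p$, and the
Khovanskii--Teissier inequalities.

I know of no other proof. The later work of Chen, Ji and Stapleton \cite{CJS}
on birational automorphisms quotes \cite[Theorem C]{CS21}. Fiammengo's recent
improvement of Koll\'ar's non-ruledness bound \cite{Fi} uses the same
degeneration and Koll\'ar's resolution, and does not treat self-maps.

\subsection*{What is new}
The main contribution is the proof, which differs from that of \cite{CS21} in
three ways.
\begin{enumerate}
\item One $p$-adic hypersurface, $\ell_1\cdots\ell_rG^p=p^pH$, replaces the
three specializations.
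\item Nothing is resolved in mixed characteristic. Near every point of the
special fibre, the equation can be solved rationally for one local coordinate.
At the points blown up in \cite{CS21} it takes the form $ab=c$, with $c$
independent of the coordinates $a$ and $b$. This is unaffected by base change,
and it shows that all relevant valuations but one have ruled residue field.
\item Nothing is resolved in characteristic $p$. Koll\'ar's forms are regular
by a count of vanishing orders, and linear algebra then excludes separable
self-maps of degree greater than $1$.
\end{enumerate}
The better bound is a by-product of (1). For example, $(n,d,p)=(6,7,3)$ and
$(10,11,5)$ are Fano cases not covered by \cite[Theorem A]{CS21}.

Several ideas are borrowed. The plan of computing the degree on the special
fibre and discarding the ruled contributions is that of \cite{CS21}. The
equation with $r=0$ is Mori's \cite{Mo}. The differential forms, and their use
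against separable unirulings, are Koll\'ar's \cite{Ko95}. Letting a self-map
act on a finite-dimensional space of forms is classical for varieties of
general type, and is done for birational maps of Koll\'ar's covers in
\cite{CS22}. We also use the ruled residue theorem of Nagata and Ohm
\cite{Na,Oh} and the classical splitting lemma for a node. Everything we need
from these sources is proved below.

\subsection*{Conventions}
Valuations are real-valued and discrete. We write $\kappa(M)$ for the residue
field of a valued field $M$, and $\bar h$ for the residue of an element $h$ of
its valuation ring. An extension of a field $k$ is \emph{ruled} if it has the
form $B(\tau)$, with $k\subset B$ and $\tau$ transcendental over $B$.

We use Hensel's lemma in several variables, and the following textbook facts
\cite[Ch.~VI, \S10]{Bo}, \cite[Ch.~I--III]{Se}.
\begin{itemize}
\item[(V1)] Let $L\subset M$ be valued fields. Then
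$\trdeg(\kappa(M)/\kappa(L))\le\trdeg(M/L)$. If $L$ is dense in $M$, then
$\kappa(L)=\kappa(M)$. If $M=L(z_1,\dots,z_n)$, where the $z_i$ are integral
and have algebraically independent residues over $\kappa(L)$, then
$\kappa(M)=\kappa(L)(\bar z_1,\dots,\bar z_n)$.
\item[(V2)] If $L\subset M$ are complete, every finite separable extension of
$\kappa(L)$ in $\kappa(M)$ is the residue field of a finite extension of $L$
in $M$.
\item[(V3)] If $M$ is a finite separable extension of a valued field $L$, then
$[M:L]=\sum_w e_wf_w$. Here $w$ runs over the extensions of the valuation to
$M$, $e_w$ is the ramification index, and $f_w$ is the residue degree.
\end{itemize}

\section{Reduction to two propositions}\label{setup}

There is nothing to prove for $p=2$, so let $p$ be odd. Write $d=pm+r$ with
$0\le r<p$. The hypothesis says $d+d/p\ge n+3$, that is,
\begin{equation}\label{num}
d+m-n-2\ \ge\ 1.
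\end{equation}
The case $m=0$ does not occur in the range of \cite{CS21}. In that case $X$ is
of general type, so it has only finitely many dominant rational self-maps
\cite{KO}, and they all have degree $1$. So assume $m\ge1$.

\subsection*{The hypersurface}
Let $k=\overline{\mathbb F}_p$. Choose general forms
$\ell_1,\dots,\ell_r,G,H\in k[x_0,\dots,x_{n+1}]$ of degrees $1,\dots,1,m,d$,
and put
\[
A=\ell_1\cdots\ell_r,\qquad W=\{G=0\}\subset\PP^{n+1}_k,\qquad s=H/A.
\]
If $r=0$, then $A=1$. We regard forms as functions by dehomogenizing in a
standard chart $x_j\ne0$ that contains the point under discussion. A change of
chart multiplies $s$ by a $p$-th power. A general choice has two properties.
\begin{itemize}
\item[(a)] The hypersurfaces defined by $\ell_1,\dots,\ell_r,G,H$ are smooth
and meet transversally.
\item[(b)] All critical points of $s|_W$ outside $\{A=0\}$ are nondegenerate.
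\end{itemize}
Property (a) is Bertini's theorem. For (b), fix a closed point $x\in W$ with
$A(x)\neq0$. Since $d\ge2$, the linear map
$H\mapsto s\in\Oc_{W,x}/\mf_x^3$ is surjective. As $p$ is odd, having a
degenerate critical point at $x$ is therefore a condition of codimension $n+1$
on $H$. Since $\dim W=n$, property (b) follows.

By (b) the critical points are isolated. So $ds\ne0$ on $W$, and
\[
E=k(W)(s^{1/p})
\]
is a purely inseparable extension of $k(W)$ of degree $p$.

Let $\Lambda$ be the ring of Witt vectors of $k$. It is a complete discrete
valuation ring with uniformizer $p$ and residue field $k$. Lift the forms
$\ell_i,G,H$ to $\Lambda$, keeping the same notation, and set
\[
F=AG^p-p^pH.
\]
Every residue class in $\Lambda$ is uncountable. So we can lift the
coefficients of $H$, one at a time, in such a way that those of $F$ are
algebraically independent over $\QQ$. In particular $F$ is absolutely
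irreducible, and hence divides none of $\ell_i,G,H$.

\begin{proposition}\label{rigid}
\textup{(1)} No finite separable extension of $E$ is ruled over $k$.

\textup{(2)} If $\psi\colon E\to E$ is a $k$-embedding and $E/\psi(E)$ is
separable, then $\psi(E)=E$.
\end{proposition}

\begin{proposition}\label{unique}
Let $C$ be a finite extension of $\Frac\Lambda$, and let $K$ be the function
field of $\{F=0\}\subset\PP^{n+1}_C$. Consider the valuations of $K$ that
extend the valuation of $C$ and whose residue field has transcendence degree
$n$ over $k$. One of them, $v$, has residue field $E$. All the others have
ruled residue field.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The field $\CC$ and the algebraic closure of $\Frac\Lambda$ are algebraically
closed of characteristic $0$ and have the same uncountable cardinality. So we
can identify them in such a way that the equation of $X$ becomes $F$. Then
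$\phi$ is defined over a finite extension $C$ of $\Frac\Lambda$, and it gives a
$C$-embedding $\phi^*\colon K\to K$. By (V3),
\[
\deg\phi=[K:\phi^*K]=\sum_{w\circ\phi^*=v}e_wf_w .
\]
The residue field of each $w$ in the sum is an extension of $E$ of degree
$f_w$.

If $w\ne v$, this extension is ruled by Proposition~\ref{unique}. It is
therefore not separable, by Proposition~\ref{rigid}(1), and so $p\mid f_w$.

If the term $w=v$ occurs, then $v\circ\phi^*=v$, so $e_v=1$. Moreover
$f_v=[E:\psi(E)]$, where $\psi\colon E\to E$ is induced by $\phi^*$. By
Proposition~\ref{rigid}(2), either $f_v=1$ or $p\mid f_v$.

Hence the sum is $0$ or $1$ modulo $p$.
\end{proof}

\subsection*{Local coordinates}
Both propositions use the following description. Let $\xi$ be a point, not
necessarily closed, of the special fibre $\{AG=0\}\subset\PP^{n+1}_k$. Let
$\Oc_\xi$ be the local ring of $\PP^{n+1}_\Lambda$ at $\xi$. We call
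$u_0,\dots,u_n\in\Oc_\xi$ \emph{coordinates at $\xi$} if their Jacobian
determinant is a unit. They need not vanish at $\xi$. When $\xi\in W$ we always
take $u_n=G$, so that $u_0,\dots,u_{n-1}$ restrict to coordinates on $W$. There
are three types of points.

\smallskip\noindent
\emph{Type I: $A(\xi)=0$.} By (a), those of $\ell_1,\dots,\ell_r,G,H$ that
vanish at $\xi$ belong to a coordinate system in which $u_0$ is one of the
vanishing $\ell_i$. The remaining forms are units. After multiplying $u_0$ by a
unit,
\begin{equation}\label{monomial}
s/G^p=u_0^{-1}u_1^{a_1}\cdots u_n^{a_n},\qquad a_i\in\ZZ,\qquad u_0(\xi)=0.
\end{equation}
If $\xi\in W$, then $a_n=-p$, so
$s=u_0^{-1}u_1^{a_1}\cdots u_{n-1}^{a_{n-1}}$.

\smallskip\noindent
\emph{Type II: $A(\xi)\ne0$, and $\xi\in W$ is not a critical point of $s|_W$.}
We take $u_0=s$.

\smallskip\noindent
\emph{Type III: $A(\xi)\ne0$, and $\xi\in W$ is a critical point of $s|_W$.}
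By (b), $\xi$ is closed, and we can take coordinates vanishing at $\xi$ such
that
\begin{equation}\label{morse}
s|_W=s(\xi)+u_0u_1+u_2^2+\dots+u_{n-1}^2+(\text{terms of order}\ge3).
\end{equation}

\section{Proof of Proposition~\ref{rigid}}

All differentials in this section are taken over $k$. The form $ds/s$ on $W$
does not depend on the chart. Any rational $n$-form $\eta$ on $W$ can be written
as
\[
\eta=\frac{ds}{s}\wedge\beta,
\]
where $\beta$ is unique up to forms divisible by $ds$. Since
$E=k(W)[y]/(y^p-s)$, the kernel of $\Omega^1_{k(W)}\otimes E\to\Omega^1_E$ is
spanned by $ds$. So the image $[\eta]$ of $\beta$ in $\Omega_E^{n-1}$ is well
defined, and the map $\eta\mapsto[\eta]$ is $k(W)$-linear and injective.

Let $D\subset W$ be the divisor $H=0$.

\begin{lemma}\label{regular}
Let $\eta\in H^0(W,\Omega^n_W(D))$. Let $Z$ be a smooth variety whose function
field is a finite extension of $E$. Then the pullback of $[\eta]$ is regular on
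$Z$.
\end{lemma}

\begin{proof}
It suffices to check regularity along a prime divisor of $Z$. Let $\nu$ be the
order of vanishing along it, and let $\xi\in W$ be the centre of $\nu$. If $t$
is a uniformizer, every form $du/u$ is the sum of $\nu(u)\,dt/t$ and a regular
form. So a wedge product of such forms has at most a simple pole. Below, $g$
denotes an element of $\Oc_{W,\xi}$.

\emph{Type I.} If $H(\xi)=0$, then $H$ is one of $u_1,\dots,u_{n-1}$. So in any
case we can write
\[
\eta=g\,du_0\wedge\bigwedge_{j=1}^{n-1}\frac{du_j}{u_j},
\qquad\text{and then}\qquad
[\eta]=-g\,u_0\bigwedge_{j=1}^{n-1}\frac{du_j}{u_j}.
\]
This is regular because $\nu(u_0)\ge1$.

In the other two types $s$ is a local equation of $D$, so
$\eta=(g/s)\,du_0\wedge\dots\wedge du_{n-1}$.

\emph{Type II.} Here $[\eta]=g\,du_1\wedge\dots\wedge du_{n-1}$, which is
regular.

\emph{Type III.} Write $ds=\sum_{j=0}^{n-1}s_j\,du_j$, and choose $i$ with
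$\mu=\nu(s_i)$ minimal. By \eqref{morse}, the $s_j$ generate the maximal ideal
of $\Oc_{W,\xi}$. Hence $\nu(u_j)\ge\mu\ge1$ for $0\le j\le n-1$. Now
\[
[\eta]=\pm\frac{g}{s_i}\bigwedge_{j\ne i}du_j
=\pm\frac{g\prod_{j\ne i}u_j}{s_i}\,\bigwedge_{j\ne i}\frac{du_j}{u_j}.
\]
The last coefficient has order at least $(n-2)\mu\ge1$, because $n\geq 3$. So
$[\eta]$ is regular.
\end{proof}

By \eqref{num}, $\Omega^n_W(D)\cong\Oc_W(N)$ with $N\ge1$. Apply
$\eta\mapsto[\eta]$ to the sections $x_0^{N-1}x_i$. We obtain forms
$\omega_0,\dots,\omega_{n+1}\in\Omega_E^{n-1}$ to which Lemma~\ref{regular}
applies, with
\begin{equation}\label{ratio}
\omega_0\ne0,\qquad \omega_i=(x_i/x_0)\,\omega_0 .
\end{equation}
Recall also that, for a finite separable extension $E'/E$, a basis of
$\Omega_E^{n-1}$ over $E$ pulls back to a basis of $\Omega_{E'}^{n-1}$ over
$E'$.

\begin{proof}[Proof of Proposition~\ref{rigid}]
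(1) Suppose that a ruled field $B(\tau)$ is finite and separable over $E$. Let
$U$ be a smooth variety with function field $B$, so $\dim U=n-1$. The
$\omega_i$ are regular on $U\times\PP^1$ by Lemma~\ref{regular}. Since $\PP^1$
has no nonzero regular $1$-form, they are pulled back from top-degree forms on
$U$. By \eqref{ratio}, all $x_i/x_0$ lie in $B$. This is impossible, as
$\dim W=n$.

(2) Let $V\subset\Omega_E^{n-1}$ be the $k$-span of the forms
$(\psi^j)^*\omega_i$, for all $i$ and all $j\ge0$. Let $Z$ be the smooth locus
of a normal projective variety $Y$ with function field $E$.
Lemma~\ref{regular}, applied to the extensions $\psi^j\colon E\to E$, gives
\[
V\subset H^0(Z,\Omega_Z^{n-1})=H^0\bigl(Y,(\Omega_Y^{n-1})^{\vee\vee}\bigr).
\]
So $V$ is finite-dimensional. The map $\psi^*\colon V\to V$ is injective by
separability, hence surjective. Thus every $\omega_i$ is a pullback under
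$\psi$, and its coefficients in a pulled-back basis lie in $\psi(E)$. By
\eqref{ratio}, $k(W)\subset\psi(E)$. So $E/\psi(E)$ is purely inseparable as
well as separable, and $\psi(E)=E$.
\end{proof}

\section{Proof of Proposition~\ref{unique}}

We first recall the ruled residue theorem, with a short proof.

\begin{lemma}[Nagata, Ohm]\label{ruled}
Let $L\subset L(T)$ be valued fields, and let $\kappa'$ be the algebraic
closure of $\kappa(L)$ in $\kappa(L(T))$. If $\kappa(L(T))\ne\kappa'$, then
$\kappa(L(T))=\kappa'(\tau)$ with $\tau$ transcendental over $\kappa'$.
\end{lemma}

\begin{proof}
By (V1), $T$ is transcendental over $L$. Among the elements of the valuation
ring with residue outside $\kappa'$, choose $t$ of smallest degree $\delta$ as
a rational function of $T$. Since $1,T,\dots,T^{\delta-1}$ is a basis of $L(T)$
over $L(t)$, any unit $h$ of the valuation ring can be written as
\[
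h=\frac{\sum_i b_it^i}{\sum_i c_it^i},\qquad
b_i,c_i\in L[T]\ \text{ of degree}<\delta.
\]
Divide all the $b_i$ and $c_i$ by one of them that has least valuation. They
become integral rational functions of degree $<\delta$, so their residues lie
in $\kappa'$. One of them equals $1$, and $\bar t$ is transcendental over
$\kappa'$. So the numerator or the denominator is a unit. Since $h$ is a unit,
both are. Hence $\bar h\in\kappa'(\bar t)$.
\end{proof}

Let $w$ be a valuation as in Proposition~\ref{unique}, with ring $\Oc_w$ and
completion $\widehat K$. Subfields of $\widehat K$ carry the valuation $w$. The
centre of $w$ on $\PP^{n+1}_\Lambda$ is a point $\xi$ of the special fibre
$\{AG=0\}$. Restriction to $\{F=0\}$ gives a local homomorphism
$\Oc_\xi\to\Oc_w$, and we use the same letters for functions and their images.
In $K$ we have
\begin{equation}\label{eqn}
s=(G/p)^p.
\end{equation}

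\subsection*{Step 1: the valuation $v$}
Let $\pi$ be a uniformizer of the valuation ring $\Oc_C$ of $C$. Let $S$ be the
local ring of $\PP^{n+1}_{\Oc_C}$ at the generic point of $W$. It has dimension
$2$ and maximal ideal $(\pi,G)$. The ring $S[y]/(y^p-s)$ is finite and free
over $S$, and its quotient by $(\pi,G)$ is the field $E$. So it is a regular
local ring with parameters $\pi$ and $G-py$. Therefore
\[
\Oc_v=S[y]/(y^p-s,\ G-py)
\]
is a discrete valuation ring with uniformizer $\pi$ and residue field $E$. Its
fraction field is $S[1/p]/(F)=K$. This defines $v$.

If $\xi$ is the generic point of $W$, then $\Oc_w$ contains the image of $S$,
and it contains $y=G/p$ by \eqref{eqn}. So $\Oc_w\supset\Oc_v$, and $w=v$.

From now on $\xi$ is not the generic point of $W$. We show that $\kappa(K)$ is
ruled.

\subsection*{Step 2: centres of type I or II}
Put $z_i=u_i$ for $1\le i\le n$, except that in type II we put $z_n=G/p$. By
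\eqref{monomial} and \eqref{eqn}, the following hold in $K$:
\[
u_0=p^pz_1^{a_1}\cdots z_n^{a_n}\quad\text{(type I)},\qquad\qquad
u_0=z_n^p,\quad u_n=pz_n\quad\text{(type II)}.
\]
So the $z_i$ lie in $\Oc_w$, and $M=C(z_1,\dots,z_n)$ contains all the $u_i$.
Because the $u_i$ are coordinates, the residue field $k(\xi)$ of $\xi$ is
finite and separable over $k(\bar u_0,\dots,\bar u_n)$. We claim that
$\kappa(K)$ is the compositum
\begin{equation}\label{hensel}
\kappa(K)=\kappa(M)\,k(\xi).
\end{equation}

Let $\widehat M$ be the closure of $M$ in $\widehat K$. By (V2), there is a
finite extension $M'\subset\widehat K$ of $\widehat M$ with residue field
$\kappa(M)k(\xi)$. Let $x\in\Oc_w^{n+1}$ be the tuple of affine coordinate
functions, so that $K=C(x)$ and $k(\xi)=k(\bar x)$. In $\Oc_\xi$ write
$u_i=P_i/Q_i$, where $P_i,Q_i$ are polynomials over $\Lambda$ and
$Q_i(\xi)\ne0$. Then $x$ solves the system
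\[
P_i(\mathbf T)-u_i(x)\,Q_i(\mathbf T)=0\qquad(0\le i\le n)
\]
in $n+1$ unknowns $\mathbf T$. The coefficients lie in the valuation ring of
$M$, and the Jacobian at $x$ is a unit. By Hensel's lemma, the system has
exactly one solution lifting $\bar x$ over $M'$, and exactly one over
$\widehat K$. So $x$ has entries in $M'$. Hence $K\subset M'$, which proves
\eqref{hensel}.

We have $\bar u_0=0$ in type I, and $\bar u_0=\bar z_n^p$, $\bar u_n=0$ in
type II. So $k(\xi)$ and $k(\bar z_1,\dots,\bar z_n)$ have the same algebraic
closure in $\kappa(K)$.

Suppose that the $\bar z_i$ are algebraically independent over $k$. Then $\xi$
is the generic point of a component of $\{AG=0\}$ other than $W$, that is, of a
hyperplane $\ell_j=0$. This point has type I, so
$\kappa(M)=k(\bar z_1,\dots,\bar z_n)\subset k(\xi)$ by (V1). By
\eqref{hensel}, $\kappa(K)=k(\xi)$ is a rational function field, hence ruled.

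Otherwise some $\bar z_j$ is algebraic over the field generated over $k$ by the
others. Let $L=C(z_i:i\ne j)$, so that $M=L(z_j)$. Then $k(\xi)$ is algebraic
over $\kappa(L)$. By \eqref{hensel} and (V1),
\[
\trdeg_k\kappa(M)=n>\trdeg_k\kappa(L).
\]
Lemma~\ref{ruled} gives $\kappa(M)=\kappa'(\tau)$, with $\kappa'$ algebraic and
$\tau$ transcendental over $\kappa(L)$. So $\kappa(K)=B(\tau)$, where
$B=\kappa'k(\xi)$ is algebraic over $\kappa(L)$. Thus $\kappa(K)$ is ruled.

\subsection*{Step 3: centres of type III}
The completion of $\Oc_\xi$ is $R=R_0[[u_0,u_1]]$, where
$R_0=\Lambda[[u_2,\dots,u_n]]$. We claim that there are $a,b\in\mf_R$ and
$c\in R_0$ with
\begin{equation}\label{split}
R=R_0[[a,b]],\qquad s=ab+c.
\end{equation}
By \eqref{morse} and Hensel's lemma, the equations
$\partial s/\partial u_0=\partial s/\partial u_1=0$ have a solution $(u_0,u_1)$
with entries in $\mf_{R_0}$. After translating this solution to the origin,
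\[
s=c+q_0u_0^2+q_1u_0u_1+q_2u_1^2,\qquad
c\in R_0,\qquad (q_0,q_1,q_2)\equiv(0,1,0)\bmod\mf_R.
\]
By Hensel's lemma again, there is $\rho\in\mf_R$ with
$q_0\rho^2+q_1\rho+q_2=0$. Put
\[
a=u_0-\rho u_1,\qquad b=q_0u_0+(q_1+q_0\rho)u_1.
\]
Then $s=ab+c$, and $(a,b)\equiv(u_0,u_1)$ modulo $\mf_R^2$. This proves
\eqref{split}.

The local homomorphism $\Oc_\xi\to\Oc_w$ extends continuously to
$R\to\widehat K$. Let $L$ be the closure of $C(u_2,\dots,u_n)$ in $\widehat K$.
It contains the image of $R_0$, and $\trdeg_k\kappa(L)\le n-1$ by (V1). Since
$G=u_n$, equation \eqref{eqn} becomes
\[
ab=(u_n/p)^p-c\ \in\ L.
\]
So $L(a,b)=L(T)$, where $T=a$ if $a\ne0$ in $\widehat K$, and $T=b$ otherwise.
The closure of $L(T)$ contains $C$ and the image of $R=R_0[[a,b]]$, so it is
all of $\widehat K$. Hence $\kappa(K)=\kappa(L(T))$. This field has
transcendence degree $n$ over $k$, so it is ruled by Lemma~\ref{ruled}.

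This completes the proof of Proposition~\ref{unique}, and of
Theorem~\ref{main}.\qed

\end{document}
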